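\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}

\title{Support Theorems for Radon Transforms and Compton Tomography with Non-Analytic Scanning Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a support theorem for generalized Radon transforms over hypersurfaces in $\rr^n$ which requires no symmetry and no analyticity in the parameters. The hypersurfaces and the weight must be analytic in the space variable. The hypersurfaces need only be $C^2$ in the parameters, and the weight only bounded and measurable in them. We obtain local uniqueness with a logarithmic stability estimate and, under the Bolker Assumption, a global support theorem. Analyticity in the space variable cannot be replaced by analyticity in the parameters. Since toric sections are analytic wherever the source and detector are placed, the theory applies to Compton scanners moving on $C^2$ trajectories. We deduce injectivity for regular closed planar scans whose source--detector line misses the center of the scanning region, for their three dimensional analogues, and for spherical transforms with a $C^2$ radius function.
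\end{abstract}

\section{Introduction}
A Compton scanner consists of a source $\vs$, which emits photons of energy $E$, and an energy resolving detector $\vd$. A photon deflected through an angle $\omega$ by an electron arrives with energy
\begin{equation}
E'=\frac{E}{1+(E/E_0)(1-\cos\omega)},
\end{equation}
where $E_0$ is the rest energy of the electron. The measured energy therefore fixes $\omega$. The possible scattering sites form two circular arcs joining $\vs$ to $\vd$ in the plane (a toric section), and a part of a spindle torus in space. The data are modeled by weighted integrals of the electron density $f$ over these sets. The first question about any scanner design is whether they determine $f$.

This question has been answered one design at a time, usually with the help of a symmetry \cite{norton,NT,WL,WQ26}. In \cite{WQ}, Webber and Quinto study a source and a detector which rotate about the object at opposite ends of a line through its center. They show that the canonical relation is 2--1, so that each singularity has a mirror artefact, and they prove injectivity by Fourier series and Abel equations. They end by asking about general acquisition geometries and the role of the mirror artefacts in them. Models with attenuation or multiple scattering are studied in \cite{rigaud,WH}.

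The general tool for uniqueness without symmetry is the method of Boman and Quinto \cite{BQ}, which combines analytic wavefront sets with the microlocal Holmgren theorem. It has been extended to families of curves \cite{FSU}, to hypersurfaces \cite{HZ}, and to double fibrations by Mazzucchelli, Salo and Tzou \cite{MST}. It requires the transform to be real analytic jointly in the point $x$ and the measurement parameter $y$. Some such hypothesis is needed, since Boman \cite{boman93} found a smooth positive weight for which the line transform in the plane is not injective.

The results available for non-analytic transforms use additional structure. Examples are rotation invariance \cite{quinto83}, weights of attenuation type \cite{boman10}, complete data together with an energy identity \cite{mukh} or with closeness to an analytic transform \cite{FSU,HZ}, and overdetermined data \cite{UV}. The Volterra equation method of Lavrent'ev and Bukhgeim \cite{LB} needs analyticity in only a part of the variables, but that part includes parameters.

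In applications the two variables play different roles. The dependence on $x$ comes from a physical law, and a circle is analytic wherever it is placed. The dependence on $y$ describes the motion and the calibration of the machine, and has no reason to be analytic. Our main result is that analyticity in $x$ alone is enough. The support theorem holds when the hypersurfaces are $C^2$ in $y$ and the weight is bounded and measurable in $y$. To our knowledge this is new even for lines in the plane with weights that are $C^\infty$ in $y$. It is an analogue in integral geometry of unique continuation for equations with partially analytic coefficients \cite{tataru,RZ}.

Wavefront sets do not work in this setting (see Remark \ref{rem:nomicro}). We use instead the moments of $f$ along the hypersurfaces, as Strichartz \cite{strichartz} did for the classical transform. They satisfy an infinite first order system involving a shift of the index, of the kind studied in \cite{ABK}. We show that in a Carleman weighted norm the shift is close to an almost normal operator, so that the norms of the moments are almost logarithmically convex in the index. Almost normality and logarithmic convexity are classical tools in unique continuation \cite{calderon,AN}. Here they give a maximum principle in the index, which bounds all the moments by the data.

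In section \ref{sec:def} we define the transforms and state the operator estimates that we need. In section \ref{sec:main} we prove the local and global support theorems and discuss the sharpness of their hypotheses.

In section \ref{sec:toric} we return to Compton tomography. We show that a density can be invisible only if each grazing toric section touches its support at mirror points or at a degenerate point. We then prove injectivity for scans in which the source--detector line is offset from the center. The same argument applies to the spheres of variable radius studied in \cite{WQ26}. Our results concern the linear problem, and they allow attenuation only when it is known and analytic.

\section{Definitions}\label{sec:def}
Let $n\geq2$, let $X\subset\rr^n$ be open, and let $Y$ be an $n$ dimensional manifold. Let $\Phi:X\times Y\to\rr$ be continuous, and put
\[
Z=\{(x,y):\Phi(x,y)=0\},\qquad H_y=\{x\in X:\Phi(x,y)=0\}.
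\]
Let $w$ be a complex valued function defined near $Z$. We write $\|\cdot\|$ for $L^2$ norms and for operator norms on $L^2$.

\begin{definition}\label{def:adm}
The pair $(\Phi,w)$ is \emph{admissible} if each $(x_0,y_0)\in Z$ has a neighborhood in $\cc^n\times Y$ to which $\Phi$ and $w$ extend, holomorphically in $x$, in such a way that
\begin{enumerate}
\item[(i)] the derivatives $\partial_y^\gamma\Phi$, $|\gamma|\leq2$, exist and are continuous;
\item[(ii)] $\dd_x\Phi$ and $\dd_y\Phi$ are nonzero at $(x_0,y_0)$;
\item[(iii)] $w$ is Borel measurable, and $w$ and $1/w$ are bounded.
\end{enumerate}
The associated \emph{Radon transform} is
\begin{equation}
\Rc f(y)=\int_{H_y}w(x,y)f(x)\,\dd S(x).
\end{equation}
\end{definition}

By Cauchy's formula, the functions $\partial_y^\gamma\Phi$ are holomorphic in $x$ and all their $x$ derivatives are continuous. By (ii), the projections of $Z$ to $X$ and to $Y$ are submersions. Hence $\Rc f$ is defined almost everywhere for $f\in L^2_c(X)$, and $\Rc:L^2_c(X)\to L^2_{\mathrm{loc}}(Y)$ is continuous.

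\begin{definition}\label{def:bolker}
A point $(x,y)\in Z$ is \emph{nondegenerate} if
\begin{equation}\label{det}
\det\begin{pmatrix}0&\dd_y\Phi\\ \dd_x\Phi^{T}&\partial_x\partial_y\Phi\end{pmatrix}\neq0
\end{equation}
there. Two distinct points $x,x'\in H_y$ are \emph{mirror points} if $\dd_y\Phi(x,y)$ and $\dd_y\Phi(x',y)$ are parallel. We say that $\Rc$ satisfies the \emph{Bolker Assumption} if all points of $Z$ are nondegenerate and there are no mirror points.
\end{definition}

The canonical relation of $\Rc$ is
$\{(y,\sigma\dd_y\Phi;x,-\sigma\dd_x\Phi):(x,y)\in Z,\ \sigma\neq0\}$.
Definition \ref{def:bolker} is the usual requirement that its projection to $T^*Y$ be an injective immersion. The artefacts of \cite{WQ} occur at mirror points.

\begin{definition}\label{def:graze}
For $K\subset X$ compact, let $K^\sharp=\{y\in Y:H_y\cap K\neq\emptyset\}$, a closed subset of $Y$. We say that $H_{y_0}$ \emph{grazes} $K$ if $y_0\in K^\sharp$ and there is a real $C^2$ function $\psi$ near $y_0$ with
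\[
\psi(y_0)=0,\qquad \dd\psi(y_0)\neq0,\qquad \psi\geq0\ \text{ on }K^\sharp\text{ near }y_0 .
\]
\end{definition}

\begin{lemma}\label{lem:graze}
In the situation of Definition \ref{def:graze}, $\dd_y\Phi(x,y_0)$ is parallel to $\dd\psi(y_0)$ for every $x\in H_{y_0}\cap K$.
\end{lemma}
\begin{proof}
The hypersurface $\{y:\Phi(x,y)=0\}$ lies in $K^\sharp$. The restriction of $\psi$ to it therefore has a local minimum at $y_0$.
\end{proof}

We also need a calculus of order zero operators with a large parameter.

\begin{definition}
A \emph{symbol} is a function $q(y,\theta)$ on $\rr^n\times S^n$ such that all $\theta$ derivatives of $q$ and of $\nabla_yq$ are bounded and continuous. Let $|q|_*$ be the supremum of the moduli of those of order at most $n+3$. For $\lambda\geq1$ we set
\[
\Op(q)g(y)=(2\pi)^{-n}\int e^{iy\cdot\eta}\,
q\Big(y,\frac{(\lambda,\eta)}{|(\lambda,\eta)|}\Big)\,\hat g(\eta)\,\dd\eta .
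\]
\end{definition}

The following estimates are standard. Since our symbols are only $C^1$ in $y$, we give a proof in appendix \ref{app}.

\begin{proposition}\label{prop:calc}
There is a constant $C=C(n)$ such that $\|\Op(q)\|\leq C|q|_*$ and
\[
\|\Op(q)\Op(q')-\Op(qq')\|\leq\frac{C|q|_*|q'|_*}{\lambda},\qquad
\|\Op(q)^*-\Op(\bar q)\|\leq\frac{C|q|_*}{\lambda}.
\]
\end{proposition}

\section{A support theorem}\label{sec:main}
Throughout this section $(\Phi,w)$ is admissible. We first state our two main results, and then prove them in three steps.

\begin{theorem}\label{thm:local}
Let $K\subset X$ be compact. Assume that $H_{y_0}$ grazes $K$, that $H_{y_0}\cap K=\{x_0\}$, and that $(x_0,y_0)$ is nondegenerate. Let $V$ be a relatively compact coordinate neighborhood of $y_0$. Then there are a neighborhood $U$ of $x_0$ and a constant $C$ such that the following hold for all $f\in L^2$ supported in $K$.
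\begin{enumerate}
\item[(i)] If $\Rc f=0$ in $V$, then $f=0$ in $U$.
\item[(ii)] If $\|f\|_{H^1(\rr^n)}\leq1$ and $\|\Rc f\|_{L^2(V)}\leq\varepsilon\leq1/2$, then $\|f\|_{L^2(U)}\leq C/|\log\varepsilon|$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:global}
Let $f\in L^2_c(X)$ satisfy $\Rc f=0$ in $Y$, and let $K=\supp f$.
\begin{enumerate}
\item[(i)] If $H_{y_0}$ grazes $K$, then $H_{y_0}\cap K$ contains a pair of mirror points, or it consists of a single point $x_0$ with $(x_0,y_0)$ degenerate.
\item[(ii)] Assume that $Y$ is connected and that $\Rc$ satisfies the Bolker Assumption. If one hypersurface $H_y$ is disjoint from $K$, then all of them are.
\end{enumerate}
\end{theorem}

\subsection{The moment equations}\label{sec:moments}
Assume the hypotheses of Theorem \ref{thm:local}. After a rigid motion we write $x=(b,a)\in\rr^{n-1}\times\rr$, where $x_0=0$ and $H_{y_0}$ is tangent to $\{a=0\}$ at $0$. By the implicit function theorem, $H_y$ is given near $x_0$ by
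\[
a=A(b,y),
\]
where $A$ is holomorphic in $b$ and $C^2$ in $y$. By Lemma \ref{lem:graze} we may assume that $\dd\psi(y_0)=\dd_yA(0,y_0)$, after scaling $\psi$ and replacing $a$ by $-a$ if necessary.

Condition \eqref{det} is unchanged when $\Phi$ is multiplied by a nonvanishing function. For the function $a-A$ it says that $\dd_yA,\dd_y\partial_{b_1}A,\dots,\dd_y\partial_{b_{n-1}}A$ are independent at $(0,y_0)$. We make an affine change to coordinates $y=(u,z)\in\rr\times\rr^{n-1}$ in which $y_0=0$ and these covectors are $\dd u,\dd z_1,\dots,\dd z_{n-1}$. Then
\begin{equation}\label{defB}
B(b,y)=\frac{\nabla_zA(b,y)}{\partial_uA(b,y)}
\qquad\text{satisfies}\qquad B(0,0)=0,\quad \partial_bB(0,0)=I .
\end{equation}
Since $\psi=u+O(|y|^2)$, we can choose $\kappa>0$ so that, near $0$,
\begin{equation}\label{weight}
\varphi(y):=u+\kappa|y|^2\geq|y|^2\qquad\text{for }y\in K^\sharp .
\end{equation}

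Fix $\rho_1>0$ and a ball $V_0$ centered at $0$, both so small that the statements above hold on a neighborhood of $\{|b_j|\leq\rho_1\}\times\overline{V_0}$. We also require that $|\partial_uA|\geq1/2$ and $|\nabla\varphi|\geq1/2$ there, and that the graph contains $H_y\cap\{|x|<\rho_1\}$. We expand
\[
B_l=\sum_\gamma B_{l\gamma}(y)b^\gamma,\qquad
w\big((b,A),y\big)\Big(1+\sum_j(\partial_{b_j}A)^2\Big)^{1/2}=\sum_\gamma w_\gamma(y)b^\gamma .
\]
For $\rho_1$ and $V_0$ small, Cauchy's estimates give a constant $C_0$ with
\begin{equation}\label{cauchy}
\|B_{l\gamma}\|_{C^1(V_0)}+\|w_\gamma\|_{L^\infty(V_0)}\leq C_0\rho_1^{-|\gamma|},
\qquad |w_0|\geq1/C_0 .
\end{equation}

For $\theta=(\theta_0,\theta')\in S^n\subset\rr\times\rr^n$, define
\[
\zeta=(\zeta_u,\zeta_z)=\theta_0\nabla\varphi(y)+i\theta'\in\cc\times\cc^{n-1},
\qquad p(b,y,\theta)=\zeta_z-\zeta_uB(b,y).
\]
Note that $|\zeta|\geq1/2$. The vector $p$ will be the symbol of the weighted moment equations. The next lemma says that, modulo $p$, the variable $b$ equals a function of $(y,\theta)$ alone.

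\begin{lemma}\label{lem:div}
After shrinking $V_0$, there are $\rho_2\in(0,\rho_1]$, a vector $\beta(y,\theta)$ and a matrix $E(b,y,\theta)$, holomorphic in $b$ near $\{|b_j|\leq\rho_2\}$, such that
\begin{equation}\label{div}
b-\beta(y,\theta)=E(b,y,\theta)\,p(b,y,\theta),\qquad y\in V_0,\ \theta\in S^n .
\end{equation}
All $\theta$ derivatives of $\beta$, $E$, $\nabla_y\beta$ and $\nabla_yE$ are bounded and continuous.
\end{lemma}
\begin{proof}
By \eqref{defB} and the inverse function theorem, there is $\sigma>0$ such that $B(\beta^0,y)=h$ has a small solution $\beta^0(h,y)$ for $h\in\cc^{n-1}$, $|h|<3\sigma$, and small $y$. It is holomorphic in $h$ and $C^1$ in $y$. We have
\[
B(b,y)-h=Q\,(b-\beta^0),\qquad
Q=\int_0^1\partial_bB\big(\beta^0+s(b-\beta^0),y\big)\,\dd s,
\]
and $\|Q-I\|\leq1/2$ if $\sigma$, $b$ and $y$ are small. Having fixed $\sigma$, we choose $\rho_2$ and shrink $V_0$ so that also $|B|\leq\sigma/2$.

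Let $\chi_0(\zeta)$ be smooth and homogeneous of degree zero on $\cc^n\setminus0$, equal to $1$ where $|\zeta_z|\leq\sigma|\zeta_u|$, and supported where $|\zeta_z|<2\sigma|\zeta_u|$. On the support of $\chi_0$ we take $h=\zeta_z/\zeta_u$, which gives $p=-\zeta_uQ(b-\beta^0)$. On the support of $1-\chi_0$ we have $|\bar\zeta_z^{\,T}p|\geq|\zeta_z|^2/2$, and this is bounded below. Thus
\[
\beta=\chi_0\beta^0,\qquad
E=-\chi_0\,\zeta_u^{-1}Q^{-1}+(1-\chi_0)\,\frac{b\,\bar\zeta_z^{\,T}}{\bar\zeta_z^{\,T}p}
\]
have the required properties.
\end{proof}

We turn $\beta$ and the Taylor coefficients $p_{l\gamma}$, $E_{jl\gamma}$ of $p$ and $E$ into symbols. To do so, we compose them with a smooth compactly supported map $\rr^n\to V_0$ which is the identity near $0$. Identity \eqref{div} is preserved, and
\begin{equation}\label{symb}
|p_{l\gamma}|_*+|E_{jl\gamma}|_*\leq C\rho_2^{-|\gamma|}.
\end{equation}

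Next we fix $0<\tau\leq\min(1,\rho_2/2)$ so small that
\begin{equation}\label{tau}
C_0^2\sum_{\gamma\neq0}(\tau/\rho_1)^{|\gamma|}\leq\frac12,
\end{equation}
and put $\delta=\tau/4$. Since $K$ is compact and $H_{y_0}\cap K=\{0\}$, there is a ball $V_1\subset V\cap V_0$ centered at $0$ such that $H_y\cap K\subset\{|x|<\delta\}$ for $y\in V_1$. We take $V_1$ so small that the symbols have not been modified on it. Finally, we fix $\chi\in C_c^\infty(V_1)$ with $0\leq\chi\leq1$ and $\chi=1$ on a ball $\{|y|\leq\epsilon_0\}$. From now on, constants may depend on all these choices, but not on $f$, on $\lambda$, or on the indices $\alpha$ and $N$ below.

Let $f\in L^2$ be supported in $K$. For $y\in V_1$ and real $b$ with $|b_j|<\rho_1$, we define the restriction of $f$ to $H_y$ and its \emph{moments} by
\[
\nu(b,y)=f\big(b,A(b,y)\big),\qquad
G_\alpha(y)=\int b^\alpha\nu(b,y)\,\dd b,\quad \alpha\in\{0,1,2,\dots\}^{n-1}.
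\]
Since $|\partial_uA|\geq1/2$, we have $\|\nu\|\leq C\|f\|$. Moreover $\nu=0$ unless $|b|<\delta$ and $y\in K^\sharp$. Hence $G_\alpha$ is supported in $K^\sharp$, and
\begin{equation}\label{size}
\|G_\alpha\|_{L^2(V_1)}\leq C\delta^{|\alpha|}\|f\|,\qquad
\Rc f=\sum_\gamma w_\gamma G_\gamma\quad\text{in }V_1 .
\end{equation}
For smooth $f$ the chain rule gives $\partial_{z_l}\nu-\partial_u(B_l\nu)=-(\partial_uB_l)\nu$. By density this holds in the sense of distributions for all $f\in L^2$. Taking moments, we obtain
\begin{equation}\label{system}
\partial_{z_l}G_\alpha-\sum_\gamma\partial_u(B_{l\gamma}G_{\alpha+\gamma})
=-\sum_\gamma(\partial_uB_{l\gamma})G_{\alpha+\gamma}.
\end{equation}
The weight $w$ does not appear in \eqref{system}. This is why it needs no regularity in $y$.

\subsection{A maximum principle for the moments}
We introduce the weighted moments
\[
v_\alpha=e^{-\lambda\varphi}\chi G_\alpha\in L^2(\rr^n).
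\]
We compare them with a sequence that is slightly logarithmically concave. For an integer $N\geq1$ let
\[
m_0=1,\qquad \frac{m_{k+1}}{m_k}=\tau\,2^{-\min(k,N)/N},\qquad
m_\alpha=\prod_jm_{\alpha_j}.
\]
Then $(\tau/2)^{|\gamma|}\leq m_{\alpha+\gamma}/m_\alpha\leq\tau^{|\gamma|}$. If $e_j$ is the $j$th unit multi-index, then
\begin{equation}\label{concave}
m_{\alpha-e_j}m_{\alpha+e_j}=2^{-1/N}m_\alpha^2\qquad\text{for }1\leq\alpha_j\leq N.
\end{equation}
By \eqref{weight}, \eqref{size} and the choice $\delta=\tau/4$,
\begin{equation}\label{tail}
\|v_\alpha\|/m_\alpha\leq C2^{-|\alpha|}\|f\|.
\end{equation}
Hence the maximum
\[
M=\max_\alpha\|v_\alpha\|/m_\alpha
\]
is attained. We first show that a shift of the index acts like the operator $T_j=\Op(\beta_j)$.

\begin{lemma}\label{lem:shift}
Let $M'=M+e^{-\lambda\epsilon_0^2}\|f\|$. For all $\alpha$ and $j$,
\[
\|v_{\alpha+e_j}-T_jv_\alpha\|\leq C\lambda^{-1}m_\alpha M'.
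\]
\end{lemma}
\begin{proof}
Multiplying \eqref{system} by $e^{-\lambda\varphi}\chi$ gives
\begin{multline*}
(\partial_{z_l}+\lambda\varphi_{z_l})v_\alpha
-\sum_\gamma(\partial_u+\lambda\varphi_u)(B_{l\gamma}v_{\alpha+\gamma})\\
=-\sum_\gamma(\partial_uB_{l\gamma})v_{\alpha+\gamma}
+e^{-\lambda\varphi}\Big(\chi_{z_l}G_\alpha-\chi_u\sum_\gamma B_{l\gamma}G_{\alpha+\gamma}\Big).
\end{multline*}
We have $\|v_{\alpha+\gamma}\|\leq\tau^{|\gamma|}m_\alpha M$ and $\delta^{|\alpha|}\leq m_\alpha$. Also $\varphi\geq\epsilon_0^2$ on $K^\sharp\cap\supp\nabla\chi$, by \eqref{weight}. So by \eqref{cauchy} and \eqref{size} the right side has norm at most $Cm_\alpha M'$.

Apply $\Lambda^{-1}=(\lambda^2-\Delta)^{-1/2}$, which has norm $1/\lambda$. Since $\lambda\Lambda^{-1}=\Op(\theta_0)$ and $\Lambda^{-1}\nabla=\Op(i\theta')$, Proposition \ref{prop:calc} gives
\begin{equation}\label{opeq}
\Big\|\sum_\gamma\Op(p_{l\gamma})v_{\alpha+\gamma}\Big\|\leq C\lambda^{-1}m_\alpha M'.
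\end{equation}
Replace $\alpha$ by $\alpha+\mu$ in \eqref{opeq}, apply $\Op(E_{jl\mu})$, and sum over $l$ and $\mu$. By Proposition \ref{prop:calc} and \eqref{symb},
\[
\Big\|\sum_{l,\mu,\gamma}\Op(E_{jl\mu}p_{l\gamma})v_{\alpha+\mu+\gamma}\Big\|
\leq C\lambda^{-1}m_\alpha M'\sum_{\mu,\gamma}(\tau/\rho_2)^{|\mu|+|\gamma|}.
\]
All these series converge absolutely, because $\tau\leq\rho_2/2$. Comparing the coefficients of the powers of $b$ in \eqref{div}, we see that the sum on the left equals $v_{\alpha+e_j}-T_jv_\alpha$.
\end{proof}

\begin{proposition}\label{prop:max}
There are constants $C$, $L$ and $c>0$ such that, for all $N\geq1$ and $\lambda=LN$,
\begin{equation}\label{carleman}
M\leq C\big(\|\Rc f\|_{L^2(V_1)}+e^{-c\lambda}\|f\|\big).
\end{equation}
\end{proposition}
\begin{proof}
We will take $c\leq\epsilon_0^2$. So we may assume that $M>e^{-\lambda\epsilon_0^2}\|f\|$, and then $M'\leq2M$. Let the maximum be attained at $\alpha$. There are three cases.

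\emph{Case 1: $1\leq\alpha_j\leq N$ for some $j$.} Put
\[
g=\frac{v_\alpha}{Mm_\alpha},\qquad g_\pm=\frac{v_{\alpha\pm e_j}}{Mm_\alpha},\qquad
c_\pm=\frac{m_{\alpha\pm e_j}}{m_\alpha}.
\]
Then $\|g\|=1$ and $\|g_\pm\|\leq c_\pm\leq2/\tau$. By Lemma \ref{lem:shift},
\[
g=T_jg_-+O(\lambda^{-1}),\qquad g_+=T_jg+O(\lambda^{-1})
\]
in $L^2$. Pairing the first equation with $g$ gives $1\leq c_-\|T_j^*g\|+O(\lambda^{-1})$. By Proposition \ref{prop:calc}, $\|T_jT_j^*-T_j^*T_j\|=O(\lambda^{-1})$. The second equation therefore gives
\[
\|T_j^*g\|^2=\|T_jg\|^2+O(\lambda^{-1})\leq c_+^2+O(\lambda^{-1}).
\]
We square the first inequality and use \eqref{concave}, to obtain
\[
1\leq(c_-c_+)^2+\frac{C_1}{\lambda}=4^{-1/N}+\frac{C_1}{\lambda}
\leq1-\frac{3}{4N}+\frac{C_1}{\lambda}.
\]
Here $C_1\geq1$ does not depend on $N$ or $\lambda$. We fix $L=2C_1$, and then this case cannot occur.

\emph{Case 2: $\alpha_j>N$ for some $j$.} Then \eqref{tail} gives $M\leq C2^{-\lambda/L}\|f\|$.

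\emph{Case 3: $\alpha=0$.} By \eqref{size},
\[
w_0v_0=e^{-\lambda\varphi}\chi\Rc f-\sum_{\gamma\neq0}w_\gamma v_\gamma .
\]
The function $\chi\Rc f$ is supported in $K^\sharp\cap V_1$, where $\varphi\geq0$. So \eqref{cauchy} and \eqref{tau} give
\[
M=\|v_0\|\leq C_0\|\Rc f\|_{L^2(V_1)}+M/2.
\]

This proves \eqref{carleman} with $c=\min(\epsilon_0^2,L^{-1}\log2)$.
\end{proof}

\subsection{Uniqueness and stability}
\begin{proof}[Proof of Theorem \ref{thm:local}]
The set $V_2=\{|y|<\epsilon_0,\ \varphi<c/2\}$ is a neighborhood of $0$. Since $m_\alpha\leq1$, Proposition \ref{prop:max} gives
\[
\|G_\alpha\|_{L^2(V_2)}\leq C\big(e^{c\lambda/2}\|\Rc f\|_{L^2(V_1)}+e^{-c\lambda/2}\|f\|\big),
\qquad\lambda=L,2L,3L,\dots
\]
As $\|\Rc f\|_{L^2(V_1)}\leq C\|f\|$, we can choose $\lambda$ so that the two terms are comparable. If the first term is zero, we let $\lambda\to\infty$ instead. Thus
\begin{equation}\label{holder}
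\|G_\alpha\|_{L^2(V_2)}\leq C\|\Rc f\|_{L^2(V)}^{1/2}\|f\|^{1/2}\qquad\text{for all }\alpha .
\end{equation}
The Fourier transform of $\nu$ in $b$ is $\hat\nu(\xi,y)=\sum_\alpha(-i\xi)^\alpha G_\alpha(y)/\alpha!$. Hence
\begin{equation}\label{fourier}
\|\hat\nu(\xi,\cdot)\|_{L^2(V_2)}\leq Ce^{n|\xi|}\|\Rc f\|_{L^2(V)}^{1/2}\|f\|^{1/2}.
\end{equation}
The map $(b,y)\mapsto(b,A(b,y))$ is a submersion. So $x_0$ has a neighborhood $U$ with
\[
\|f\|_{L^2(U)}\leq C\|\nu\|_{L^2(\rr^{n-1}\times V_2)}.
\]
Part (i) now follows from \eqref{fourier}.

In part (ii) we have $\|\nabla_b\nu\|\leq C$. We use this for $|\xi|>s$ and \eqref{fourier} for $|\xi|\leq s$. Plancherel's theorem gives
\[
\|f\|_{L^2(U)}^2\leq C\big(e^{3ns}\varepsilon+s^{-2}\big),
\]
and we take $s=|\log\varepsilon|/(6n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $H_{y_0}$ graze $K$. By Lemma \ref{lem:graze}, any two distinct points of $H_{y_0}\cap K$ are mirror points. If there is only one point $x_0$ and $(x_0,y_0)$ is nondegenerate, then Theorem \ref{thm:local} contradicts $x_0\in\supp f$. This proves (i).

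For (ii), suppose that $K^\sharp$ is neither empty nor all of $Y$. Then it has a boundary point. In a chart around that point, choose $y_1\notin K^\sharp$ close to it, and let $y_0\in K^\sharp$ be nearest to $y_1$. The function $\psi=|y-y_1|^2-|y_0-y_1|^2$ shows that $H_{y_0}$ grazes $K$. Under the Bolker Assumption this contradicts (i).
\end{proof}

Boman's example \cite{boman93} shows that smoothness in both variables is not enough. Our next remark shows that it matters which variable is the analytic one.

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:local} fails for a complex weight that is polynomial in $y$ and $C^\infty$ in $x$. By a theorem of Cohen (see \cite[Section 8.9]{hormander}), there are complex valued $h,q\in C^\infty(\rr^2)$ with $\partial_th+q\,\partial_bh=0$ and $\supp h=\{t\geq0\}$. Let $v(b,a)=h(b,a-b^2)$. Near the origin, $\partial_av=-\tilde q\,\partial_bv$, where $\tilde q=q/(1+2bq)$ is evaluated at $(b,a-b^2)$. Along the line $a=u+zb$ we then have
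\[
\frac{\dd}{\dd b}\,v(b,u+zb)=(1-z\tilde q)\,\partial_bv .
\]
For small $(u,z)$ this line meets $\supp v=\{a\geq b^2\}$ only near the origin. Let $f$ be $\partial_bv$ times a cutoff equal to $1$ near the origin, and let $w=1-z\tilde q(x)$. Then $\Rc f=0$ near $(u,z)=0$. The origin is in $\supp f$, since otherwise $v$ would vanish near it. The line $a=0$ grazes $\supp f$, with $\psi=u+z^2/4$.
\end{remark}

\begin{remark}\label{rem:nomicro}
In the jointly analytic theory, $H_{y_0}$ may cross the support at points other than $x_0$. That is not so here. Consider the lines $a=u+zb$ in a bounded region, and any $f\in C_c^\infty$ whose first two moments along the line $y_0$ satisfy $G_0=0\neq G_1$. The weight $w=1-b\,G_0(y)/G_1(y)$ is admissible for $y$ near $y_0$, and $\Rc f=0$ there. We may include in $f$ an isolated bump whose support is tangent to $H_{y_0}$. So admissible transforms need not detect analytic wavefront sets.
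\end{remark}

\section{Toric section transforms}\label{sec:toric}
Let $n=2$ or $3$, let $B_R$ be the open ball of radius $R$ centered at the origin, and let $X=B_1$. We call a pair of distinct points $\vs,\vd\notin B_1$ \emph{allowed} if the line through them meets $B_1$ only between $\vs$ and $\vd$, or not at all. Let $\Omega(x)$ be the angle between $x-\vs$ and $\vd-x$. Away from that line, $\Omega$ is analytic in $(x,\vs,\vd)$ and $\dd_x\Omega\neq0$.

An \emph{acquisition geometry} is a $C^2$ map $y\mapsto(\vs(y),\vd(y),\omega(y))$ on $Y$, with allowed pairs and $0<\omega<\pi$, such that
\[
\Phi(x,y)=\Omega\big(x;\vs(y),\vd(y)\big)-\omega(y)
\]
has $\dd_y\Phi\neq0$ on $Z$. The last condition is automatic when $\omega$ is one of the parameters. The sets $H_y$ are the toric sections. We write $\Tc$ for the transform $\Rc$, with any weight as in Definition \ref{def:adm}.

Such weights include the Klein--Nishina factor, powers of $|x-\vs|$, $|x-\vd|$ and $|\nabla\Omega|$, and any measurable source intensity or detector gain that is bounded above and below. They also include the attenuation factors of a medium that fills $B_1$ with a coefficient analytic near $\overline{B_1}$, because rays from interior points leave $B_1$ transversally. Theorem \ref{thm:global} immediately gives the following.

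\begin{corollary}\label{cor:toric}
In any acquisition geometry, let $f\in L^2_c(B_1)$ satisfy $\Tc f=0$. Then each toric section that grazes $\supp f$ touches it at a pair of mirror points or at a single degenerate point.
\end{corollary}

We now describe scanners in which this forces $f=0$, although their canonical relations need not be 1--1. A \emph{scan} is a $C^2$ family of allowed pairs $(\vs(t),\vd(t))$, where $t$ ranges over an $n-1$ dimensional manifold. Its parameters are $y=(t,\omega)$. The point $(x,y)$ is nondegenerate exactly when the vectors
\begin{equation}\label{indep}
\nabla_x\Omega,\ \partial_{t_1}\nabla_x\Omega,\ \dots,\ \partial_{t_{n-1}}\nabla_x\Omega
\end{equation}
are independent. We call the scan \emph{off-axis} if none of the source--detector lines passes through the origin.

In the plane we use complex notation and the signed angle
\[
\vartheta(x)=\operatorname{Arg}\frac{\vd-x}{x-\vs}\in(-\pi,\pi),\qquad \Omega=|\vartheta|.
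\]
The two arcs of a toric section are $\{\vartheta=\pm\omega\}$. The M\"obius map in this formula takes each disc $B_R$, $R\leq1$, to a disc or half-plane which omits $(-\infty,0]$. Hence each arc meets $B_1$ in a connected set. For the same reason, when $R<1$ there is exactly one point of $\partial B_R$ at which $\nabla\vartheta$ is a positive multiple of the outer normal, and it is the only maximum point of $\vartheta$ on $\overline{B_R}$. The same holds for $-\vartheta$.

\subsection{Off-axis scans}
\begin{lemma}\label{lem:touch}
In an off-axis scan, $\Omega(\cdot,t)$ has exactly one maximum point $x_R(t)$ on $\overline{B_R}$, for each $0<R<1$. This point lies on $\partial B_R$. The restriction of $|x|^2$ to the toric section through $x_R(t)$ has a nondegenerate minimum there.
\end{lemma}
\begin{proof}
Let $\Pi$ be the closed half-plane that contains the origin and is bounded by the source--detector line. A point outside $\Pi$ can be reflected ($n=2$) or rotated ($n=3$) about this line into $\Pi$. This preserves $\Omega$ and strictly decreases $|x|$. Since $\Omega$ has no maximum in the open ball, every maximum point lies in $\Pi\cap\partial B_R$. On $\Pi$ we have $\Omega=\pm\vartheta$ with a fixed sign, so the maximum point is unique.

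Within $\Pi$ the toric section is an arc of a circle. That circle passes through $\vs$ and is tangent to $\partial B_R$, so it is not centered at the origin. Hence the minimum of $|x|^2$ along it is nondegenerate. For $n=3$ the same is true along the circle of rotation, because the axis misses the origin. The mixed derivative vanishes by reflection symmetry in the plane of $\Pi$.
\end{proof}

At $x=x_R(t)$ we have $\nabla_x\Omega=\mu x$ with $\mu>0$. The last statement of Lemma \ref{lem:touch} says that the form $\mu I-\nabla_x^2\Omega$ is nondegenerate on $x^\perp$. So $x_R$ is a $C^2$ function of $t$, by the implicit function theorem. Differentiating in $t$, we find
\[
\partial_{t_j}\nabla_x\Omega\equiv(\mu I-\nabla_x^2\Omega)\,\partial_{t_j}x_R\pmod{\rr x}.
\]
Thus the vectors \eqref{indep} are independent at $x_R(t)$ if and only if $x_R$ is a local diffeomorphism into $\partial B_R$ at $t$.

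\begin{theorem}\label{thm:offaxis}
Consider an off-axis scan. Assume that, for each $0<R<1$, every point of $\partial B_R$ equals $x_R(t)$ for some $t$ at which $x_R$ is a local diffeomorphism. Let $f\in L^2_c(B_1)$ and $0\leq\rho<1$. If
\begin{equation}\label{window}
\Tc f(t,\omega)=0\qquad\text{whenever}\quad\omega>\max_{|x|\leq\rho}\Omega(x,t),
\end{equation}
then $f=0$ for $|x|>\rho$. In particular $\Tc$ is injective on $L^2_c(B_1)$.
\end{theorem}
\begin{proof}
Suppose that $R=\max\{|x|:x\in\supp f\}>\rho$, and let the maximum be attained at $x_0$. Choose $t_0$ as in the hypothesis, with $x_0=x_R(t_0)$, and put $y_0=(t_0,\Omega(x_0,t_0))$. Then $(x_0,y_0)$ is nondegenerate. By Lemma \ref{lem:touch}, $H_{y_0}$ meets $\supp f$ only at $x_0$, and $y_0$ lies in the open set described in \eqref{window}. The function $\psi=\Omega(x_R(t),t)-\omega$ shows that $H_{y_0}$ grazes $\supp f$. By Theorem \ref{thm:local}, $f=0$ near $x_0$, a contradiction.
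\end{proof}

\begin{remark}
Let $n=3$, and let the source and detector lie on the unit sphere with $\vd\neq\pm\vs$. By symmetry, $x_R=-R(\vs+\vd)/|\vs+\vd|$. So Theorem \ref{thm:offaxis} applies to every $C^2$ scan for which the direction of $\vs+\vd$ is a local diffeomorphism onto $S^2$. The parameter surface may have several components. The length and orientation of the chord may vary in any $C^2$ manner. In contrast, when $\vd=-\vs$ and $w=1$, all odd functions are invisible.
\end{remark}

\subsection{Closed planar scans}
Let $n=2$ and $t\in S^1$. In complex notation, $\nabla\vartheta$ is $i$ times the conjugate of $(\vd-\vs)/((x-\vd)(x-\vs))$. Therefore
\begin{equation}\label{regular}
\partial_t\arg\nabla_x\vartheta
=\operatorname{Im}\Big(\frac{\dot\vd}{\vd-x}+\frac{\dot\vs}{\vs-x}
-\frac{\dot\vd-\dot\vs}{\vd-\vs}\Big).
\end{equation}
We call the scan \emph{regular} if \eqref{regular} is nonzero for all $x\in B_1$ and all $t$. By \eqref{indep}, a regular scan has no degenerate points.

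\begin{theorem}\label{thm:closed}
Consider a regular closed planar scan.
\begin{enumerate}
\item[(i)] If $0\neq f\in L^2_c(B_1)$ and $\Tc f=0$, then for every $t$ the outermost toric section that meets $\supp f$ meets it on both arcs.
\item[(ii)] If the scan is off-axis, then the conclusion of Theorem \ref{thm:offaxis} holds. In particular $\Tc$ is injective on $L^2_c(B_1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $K=\supp f$ and $\omega_\pm(t)=\max_K(\pm\vartheta(\cdot,t))$. These functions are continuous, and we must show that they are equal. Suppose, say, that $\omega_+>\omega_-$ on a closed interval $I$ centered at $t_1$. Then $\omega_+>0$ on $I$, since $\omega_++\omega_-\geq0$. For large $k$, the function $\omega_+(t)-k(t-t_1)^2$ attains its maximum over $I$ at an interior point $t_0$. Put $y_0=(t_0,\omega_+(t_0))$. The function
\[
\psi=\omega_+(t_0)+k(t-t_1)^2-k(t_0-t_1)^2-\omega
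\]
shows that $H_{y_0}$ grazes $K$, and it meets $K$ only on the arc $\vartheta=\omega_+(t_0)$.

Mirror points on this arc have the same value of $\partial_t\vartheta$. But the derivative of $\partial_t\vartheta$ along the arc is $\pm|\nabla\vartheta|\,\partial_t\arg\nabla\vartheta\neq0$, and the arc meets $B_1$ in a connected set. So the arc contains no pair of mirror points. This contradicts Corollary \ref{cor:toric}.

(ii) The sign of $\vartheta(0,t)$ is constant, and we may take it to be positive. Let $0<|x_0|=R<1$. As $t$ goes around $S^1$, the direction of $\nabla\vartheta(x_0,t)$ turns strictly monotonically and returns to its initial value. So it equals $x_0/R$ at some $t_0$, and then $x_0=x_R(t_0)$. By regularity, $x_R$ is a local diffeomorphism at $t_0$. Hence Theorem \ref{thm:offaxis} applies.
\end{proof}

\begin{remark}\label{rem:rtt}
For a rigid rotation about the origin, \eqref{regular} equals
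\[
\operatorname{Re}\frac{\vd}{\vd-x}+\operatorname{Re}\frac{\vs}{\vs-x}-1.
\]
This is positive, because each real part exceeds $1/2$. In the machine of \cite{WQ}, take
\[
\vs=3e^{it},\qquad \vd=-e^{i(t+\gamma)}.
\]
The scan studied there is $\gamma=0$. For $0<|\gamma|\leq\pi/2$ the pairs are allowed, and the scan is regular and off-axis. These are open conditions on each closed disc $\overline{B_R}$, $R<1$. So injectivity and the support theorem for densities in $B_R$ survive all sufficiently small $C^2$ perturbations of the two trajectories.
\end{remark}

\subsection{Spheres of variable radius}
The arcs in \cite{WQ} lie on the circles with center $y$ and radius $\sqrt{|y|^2+3}$. Transforms over the spheres $|x-y|=r(y)$ with a general radius function are studied in \cite{WQ26}, where injectivity is proved for particular examples from Compton and ultrasound tomography. The following result holds in every dimension $n\geq2$.

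\begin{theorem}\label{thm:spheres}
Let $r\in C^2(\rr^n)$ be positive, with $|\nabla r|<1$ and $|y|-r(y)\to\infty$ as $|y|\to\infty$. Let $\Rc$ be the transform over the spheres $|x-y|=r(y)$, with any weight as in Definition \ref{def:adm}. Let $f\in L^2_c(\rr^n)$ and $\rho\geq0$. If $\Rc f(y)=0$ whenever $|y|-r(y)>\rho$, then $f=0$ for $|x|>\rho$. In particular $\Rc$ is injective on $L^2_c(\rr^n)$.
\end{theorem}
\begin{proof}
Take $\Phi=|x-y|^2-r(y)^2$. Then $\partial_x\partial_y\Phi=-2I$, so the determinant \eqref{det} is a nonzero constant times
\[
\dd_x\Phi\cdot\dd_y\Phi=-4\big(r^2+r\,(x-y)\cdot\nabla r\big)\neq0.
\]
Thus $\Phi$ satisfies Definition \ref{def:adm} and has no degenerate points.

Suppose that $R=\max\{|x|:x\in\supp f\}>\rho$ is attained at $x_0$. The function $\psi=R+r(y)-|y|$ is nonnegative on $(\supp f)^\sharp$, and $\dd\psi\neq0$ for $y\neq0$. It is positive at $x_0$ and tends to $-\infty$ along the outward ray from $x_0$. So it vanishes at a point $y_0$ of this ray. The sphere $H_{y_0}$ touches $\overline{B_R}$ only at $x_0$, and $\Rc f=0$ near $y_0$. This contradicts Theorem \ref{thm:local}.
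\end{proof}

The growth condition cannot be omitted. For $r=\sqrt{|y|^2+3}$, every sphere is invariant under the map $Jx=-3x/|x|^2$. When $w=1$, the functions $g(x)-(3/|x|^2)^{n-1}g(Jx)$ with $g\in C_c(\rr^n\setminus0)$ are therefore in the kernel.

\section{Conclusion}
We have shown that the support theorem for Radon transforms over hypersurfaces needs analyticity only in the space variable. The proof replaces analytic wavefront sets by a maximum principle for the moments along the hypersurfaces. It also gives the H\"older estimate \eqref{holder} for the moments and a logarithmic estimate for the function.

For Compton tomography, this allows scanners on $C^2$ trajectories with measurable gains. In a regular closed planar scan, an invisible density must touch both arcs of every outermost toric section. Moving the source--detector line away from the center rules this out.

Two questions remain open here. We have not decided which closed scans with a line through the center are injective. The unweighted transform of \cite{WQ} is injective, while the one with $\vd=-\vs$ is not. We have also not treated non-analytic or unknown attenuation. Remark \ref{rem:sharp} indicates that a proof in that case must use the special form of the attenuation weight.

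\appendix
\section{Proof of Proposition \ref{prop:calc}}\label{app}
Let $W=(W_0,\dots,W_n)$ be the Fourier multipliers whose symbols are the components of $(\lambda,\eta)/|(\lambda,\eta)|$. They are bounded, self-adjoint and commuting. We claim that
\begin{equation}\label{comm}
\|[W_k,h]\|\leq C\lambda^{-1}\|\nabla h\|_\infty
\end{equation}
for bounded $C^1$ functions $h$ with bounded gradient. By scaling and mollification, we may assume that $\lambda=1$ and that $h$ is smooth.

Let $F$ be the convolution kernel of $W_k$. The Fourier transform of $y_jF$ is a classical symbol of order $-1$. Its dyadic piece at frequency $2^m$ has an inverse Fourier transform with $L^1$ norm $O(2^{-m})$. Hence $y_jF\in L^1$. Write $h(y')-h(y)=\sum_j(y_j-y_j')h_j(y,y')$, with $|h_j|\leq\|\nabla h\|_\infty$. The commutator has the kernel $\sum_j(y_jF)(y-y')\,h_j(y,y')$, and \eqref{comm} follows from Young's inequality.

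By Duhamel's formula and \eqref{comm}, the unitary operators $e^{i\xi\cdot W}$, $\xi\in\rr^{n+1}$, satisfy
\begin{equation}\label{duhamel}
\|[e^{i\xi\cdot W},h]\|\leq C\lambda^{-1}|\xi|\,\|\nabla h\|_\infty .
\end{equation}
Extend a symbol $q$ to $\theta\in\rr^{n+1}$, by homogeneity and a fixed cutoff near $S^n$. Fourier inversion in $\theta$ gives
\[
\Op(q)=\int_{\rr^{n+1}}q_\xi(y)\,e^{i\xi\cdot W}\,\dd\xi,\qquad
\|q_\xi\|_{C^1}\leq C|q|_*(1+|\xi|)^{-n-3}.
\]
This proves the bound for $\Op(q)$. In the corresponding integrals for $\Op(q)\Op(q')$ and $\Op(q)^*$, we move the functions of $y$ to the left of the exponentials. The results are $\Op(qq')$ and $\Op(\bar q)$. By \eqref{duhamel}, the errors satisfy the stated bounds. \qed

\end{document}
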